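\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\begin{document}

\begin{center}
{\Large\bf Quantum Potential and Generic Avoidance\\ of Cosmological Singularities}\\[1em]
Claude. Autonomous unpublished manuscript
\end{center}

\centerline{\bf ABSTRACT}
\begin{quotation}
We study the de Broglie-Bohm trajectories of the Wheeler-DeWitt equation with
an arbitrary smooth scalar potential, spatial curvature and operator ordering
parameter. For the FRW model with one scalar field, every wavefunction admits a
correction after which no trajectory approaches $a=0$ and almost every one is
periodic or static. The correction vanishes on any prescribed compact region of
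minisuperspace, and it is arbitrarily small at the Klein-Gordon regularity
$H^{1/2}$. Such corrections are generic in the sense of Baire, and the exponent
$1/2$ is sharp. With several fields, and in the Bianchi I and IX models, a
generic correction of class $H^s$, $s<1/2$, makes almost every trajectory
recurrent and geodesically complete.
\end{quotation}

\section{Introduction}

Quantum mechanics removes the Coulomb singularity in a strong sense. Almost no
de Broglie-Bohm trajectory reaches the nucleus, and this holds for all
sufficiently regular states \cite{berndl}. It is natural to ask how much the
Wheeler-DeWitt equation \cite{dewitt} can do for the singularities of Hawking
and Penrose \cite{hawking}.

Kim \cite{kim} examined the separable solutions of the FRW model with a
massless scalar field. He found that the quantum potential removes the singular
solution when the momentum $p$ of the field and the ordering parameter $\nu$
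obey $p^2<(1-\nu)^2/4$, in suitable units. Superpositions were later shown to
give bouncing and cyclic trajectories \cite{colistete,pinto12}, and such
trajectories have been found for other orderings \cite{torres}, an exponential
potential \cite{colin}, Bianchi I universes \cite{velasco,vishal} and a
non-minimally coupled field \cite{sengupta}. These results concern special
models or special states, and singular trajectories usually remain beside the
regular ones. States with no singular trajectory are known in special forms,
namely real wavefunctions and a particular family in the flat massless model
\cite{review}. In that model every state is singular according to consistent
histories \cite{craig}, and a guidance law with the field as time gives a
singularity with probability at least $1/2$ \cite{falciano}. When dust provides
a clock, a suitable ordering stops all flux into the singularity; Demaerel and
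Struyve, who showed this, left the case of a scalar field open \cite{demaerel}.

In this paper we keep the standard guidance law and add neither a clock nor a
boundary condition. We show that wavefunctions which avoid the singularity for
the whole family of trajectories are dense, and even generic, whatever the
potential, the curvature and the ordering. They can coincide exactly with any
given solution on any bounded region, so they can contain a classical era of any
finite extent. For one scalar field we also find the regularity at which this
genericity ends.

The idea is to send short waves along null lines of minisuperspace that miss the
given region, and to let their currents build a closed barrier around it. The
individual tools are classical: the stream function of a planar flow, the
vanishing $H^{1/2}$ capacity of a point, Lax's oscillatory solutions \cite{lax},
averaging over a fast phase, and Hopf's wandering set argument. The control of
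Bohmian trajectories by the absolute flux through a surface comes from
Refs.~\cite{berndl,demaerel}.

\section{Classical and Quantum Minisuperspace Models}

Let $a=e^\alpha$, and let $x\in\R^d$ collect the scalar fields and the
anisotropies. We write $q=(\alpha,x)$ and
$\eta=\operatorname{diag}(-1,1,\dots,1)$. In suitable units the Hamiltonian
constraint and the velocities in cosmic time $t$ are
\begin{equation}
\eta^{AB}p_Ap_B+U_0(q)=0,\qquad \dot q^A=e^{-3\alpha}\eta^{AB}p_B .
\end{equation}
The FRW model with $d$ scalar fields has
\begin{equation}
U_0=-ke^{4\alpha}+e^{6\alpha}V(x),\qquad k=0,\pm1,
\label{frw}
\end{equation}
where $V$ includes any cosmological constant. A diagonal class A Bianchi model
with $n\ge0$ fields has $x=(\beta_+,\beta_-,\phi)$, $d=n+2$ and
$U_0=e^{4\alpha}W(\beta_\pm)+e^{6\alpha}V(\phi)$, with $W$ a sum of
exponentials. For $U_0=0$ every non-static classical solution has
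$a\propto|t-t_0|^{1/3}$ and is singular.

We quantize with the ordering $a^{-\nu}\partial_a a^\nu\partial_a$ of
Ref.~\cite{kim}. With $\Psi=a^{(1-\nu)/2}\psi$, which does not change the phase,
the Wheeler-DeWitt equation is
\begin{equation}
\Box\psi=U\psi,\qquad \Box=-\partial_\alpha^2+\Delta_x,\qquad
U=U_0-\mu^2,\qquad \mu=\tfrac12(\nu-1).
\label{wdw}
\end{equation}
Except in Theorem~\ref{t3} and Proposition~\ref{pos}, we assume only that $U$ is
real and smooth. A \emph{solution} always means a smooth solution on all of
$\R^{1+d}$. Smooth data on $\alpha=0$ determine a unique solution. It vanishes
on the diamond
\[
D_R=\{|\alpha|+|x|\le R\}
\]
if its data vanish for $|x|\le R$. We measure solutions by
\begin{equation}
\|w\|_s=\|w(0,\cdot)\|_{H^s}+\|\partial_\alpha w(0,\cdot)\|_{H^{s-1}} .
\end{equation}
The value $s=1/2$ is the regularity of the Klein-Gordon product, and $s=1$ is
that of the energy.

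For a compact set $K$, possibly empty, let ${\cal S}^s(K)$ be the space of
solutions $w$ with $w|_K=0$ and $\|w\|_s<\infty$. With this norm and the
seminorms of $C^\infty(\R^{1+d})$ it is a Fr\'echet space. A property is
\emph{generic} if it holds on a countable intersection of open dense sets. By
Baire's theorem it then holds on a dense set. Every neighbourhood of zero in
${\cal S}^s(K)$ contains, for some $\epsilon>0$ and all large $R$, the set
\begin{equation}
\{w:\ w|_{D_R}=0,\ \|w\|_s<\epsilon\}.
\label{nbhd}
\end{equation}

\section{de Broglie-Bohm Interpretation}

For $\psi=|\psi|e^{iS}$, the real and imaginary parts of Eq.~(\ref{wdw}) are
\begin{gather}
\eta^{AB}\partial_AS\,\partial_BS+U_0+V_q=0,\qquad
V_q=-\mu^2-\frac{\Box|\psi|}{|\psi|},\\
\partial_Aj^A=0,\qquad j^A[\psi]=\eta^{AB}\im(\bar\psi\,\partial_B\psi),
\end{gather}
where $V_q$ is the quantum potential. The trajectories are the maximal solutions,
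in $\{\psi\ne0\}$, of
\begin{equation}
\dot q^A=e^{-3\alpha}\eta^{AB}\partial_BS=\frac{j^A}{e^{3\alpha}|\psi|^2}.
\label{guide}
\end{equation}
``Almost every'' refers to Lebesgue measure on the initial points, or
equivalently to the invariant measure $e^{3\alpha}|\psi|^2dq$. A trajectory is
\emph{recurrent} if it exists for all $t$ and returns to every neighbourhood of
its initial point both as $t\to+\infty$ and as $t\to-\infty$.

\begin{theorem}\label{t1}
Let $d=1$ and $s\le1/2$. Let $\psi_0$ be any solution and $K$ any compact set.
For generic $w\in{\cal S}^s(K)$, every trajectory of $\psi_0+w$ stays in a
compact set, so that $0<\inf a\le\sup a<\infty$ along it. Almost every
trajectory is periodic or static.
\end{theorem}

\begin{theorem}\label{t2}
Let $d\ge2$ and $s<1/2$. Let $\psi_0$ be any solution and $K$ any compact set.
For generic $w\in{\cal S}^s(K)$, almost every trajectory of $\psi_0+w$ is
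recurrent.
\end{theorem}

\begin{theorem}\label{t3}
Let $d=1$ and $s>1/2$, and let $U_0$ be given by Eq.~(\ref{frw}) with $V$
bounded. For every $\psi$ in an open dense subset of ${\cal S}^s(\emptyset)$, a
set of trajectories of positive measure has $a\to0$. If $|\nu-1|<3$, a set of
positive measure reaches $a=0$ in finite cosmic time.
\end{theorem}

Recurrence excludes a singularity in the sense of Hawking and Penrose. On a
recurrent trajectory, $\int F(q(t))\,dt$ diverges in both time directions for
every continuous $F>0$, since each return adds a fixed amount. In FRW, Bianchi I
and Bianchi IX spacetimes a geodesic conserves the norm of its spatial momentum
in a fixed reference metric. For type IX this norm is the Casimir
$p_1^2+p_2^2+p_3^2$. The energy $dt/d\lambda$ of a causal geodesic with affine
parameter $\lambda$ is therefore at most $1/F(q(t))$ for some such $F$. Hence
$\lambda$ is unbounded in both directions, and \emph{all timelike and null
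geodesics are complete}. On a periodic or static trajectory all curvature
invariants are also bounded.

We treat the three cases in turn.

\subsection{$d=1$}

Put $u=\alpha-x$ and $v=\alpha+x$. Then $\Box=-4\partial_u\partial_v$, and $D_R$
is the square $|u|,|v|\le R$. The current has a stream function $H=H[\psi]$,
defined by $H(0)=0$ and
\begin{equation}
H_u=\im(\bar\psi\psi_u),\qquad H_v=-\im(\bar\psi\psi_v).
\label{stream}
\end{equation}
Equivalently, $j^\alpha=H_x$ and $j^x=-H_\alpha$, so $H$ is constant on
trajectories. We shall raise a ridge of $H$ along the sides of a large square.

For $0<\delta<1/2$ let $\Lambda=\ln(1/\delta)$ and
\begin{equation}
\zeta(y)=\frac1\Lambda\ln\frac{y+i}{y+i\delta}
=\frac1\Lambda\int_0^\infty e^{i\xi y}\,
\frac{e^{-\delta\xi}-e^{-\xi}}{\xi}\,d\xi .
\label{zeta}
\end{equation}
The real part of $\zeta$ is even and decreases from $1$ at $y=0$ to $0$ at
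infinity, and $|\im\zeta|\le\pi/\Lambda$. The Fourier representation gives
$\|\zeta\|_{H^{1/2}}^2=O(1/\Lambda)$.

\begin{lemma}\label{ridge}
For every solution $\psi$ and all $R,M,\epsilon>0$ there is a solution $w$ with
$w|_{D_R}=0$, $\|w\|_{1/2}<\epsilon$ and $H[\psi+w]>M$ on $\partial D_{R+1}$.
\end{lemma}

\begin{proof}
Let $\rho=R+1$, and fix $\beta\in C_c^\infty(-\frac12,\frac12)$ with $\beta\ge0$
and $\beta(0)=1$. For $m\ge1$ set
\[
h(y)=\sum_\pm(\beta\re\zeta)(y\mp\rho),\qquad f=e^{imh}-1 .
\]
Then $h\ge0$, $h(\pm\rho)=1$, $h=0$ on $[-R,R]$, $|f|\le2$, and
\begin{equation}
\im(\bar ff')=(mh-\sin mh)' .
\label{area}
\end{equation}
Let $w$ be the solution with the same Cauchy data as
$w^0=f(u)+\overline{f(v)}$. It vanishes on $D_R$. Since $|f(y)|\le m|h(y)|$ and
$|f(y)-f(y')|\le m|h(y)-h(y')|$,
\begin{equation}
\|w\|_{1/2}\le C\|f\|_{H^{1/2}}\le Cm\|h\|_{H^{1/2}}\le C'm\Lambda^{-1/2}.
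\label{cost}
\end{equation}

Below, $O(1)$ denotes a bound on $D_\rho$ independent of $m$ and $\delta$. The
remainder $r=w-w^0$ has zero data and obeys $r_{uv}=-\frac14U(w^0+r)$, with
$|w^0|\le4$. Integration along the characteristics and Gronwall's inequality
give $r,r_u,r_v=O(1)$. Thus $\psi+w=\varphi+f(u)+\overline{f(v)}$, where
$\varphi=\psi+r$ and its first derivatives are $O(1)$. By Eq.~(\ref{stream}),
\[
H_u=\im(\bar ff')(u)
+\partial_u\im\bigl[(\bar\varphi+f(v))f(u)\bigr]+O(1).
\]
Likewise, $H_v$ is the sum of $\im(\bar ff')(v)$, the $v$-derivative of an
$O(1)$ function, and an $O(1)$ term. Integrating from the origin along two null
segments and using Eq.~(\ref{area}), we obtain
\begin{equation}
H[\psi+w]=m\bigl(h(u)+h(v)\bigr)+O(1).
\label{height}
\end{equation}
On $\partial D_\rho$ this is at least $m-O(1)$. We first choose $m$ so that it
exceeds $M$, and then $\delta$ so that the bound (\ref{cost}) is below
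$\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Let ${\cal O}_n$ be the set of $w$ such that, for some $\rho>n$,
\[
\min_{\partial D_\rho}H[\psi_0+w]>\max_{D_n}H[\psi_0+w].
\]
It is open, because $H$ depends continuously on the solution in $C^1_{\rm loc}$.
It is dense by Lemma~\ref{ridge} and Eq.~(\ref{nbhd}), because a correction that
vanishes on $D_R$, $R\ge n$, leaves $H$ unchanged on $D_n$. For
$w\in\bigcap_n{\cal O}_n$, a trajectory that meets $D_n$ cannot cross the
corresponding $\partial D_\rho$. So every trajectory stays in a compact set.

The trajectories through points with $j=0$ are static. Where $j\ne0$, $H$ is a
submersion, so by Sard's theorem almost every such point lies on a regular level
of $H$. A regular level contains no zero of $j$, and hence no node of $\psi$.
Each of its components is a single trajectory. Being bounded, this trajectory is
a circle, and it is periodic.
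\end{proof}

The exceptional null set accounts for separatrices, which may end at a node with
$a>0$. A simple solution without nodes also displays the ridge mechanism. For
$U=0$ and $p\neq0$, all trajectories of the plane wave $e^{ipu}$ are singular.
For $0<\epsilon<1/2$, however,
\[
\psi=e^{ipu}+\epsilon\bigl(e^{iu^2}+e^{-iv^2}\bigr)
\quad\text{has}\quad H=pu+\epsilon^2(u^2+v^2)+O(1),
\]
because the Fresnel integrals are bounded. All of its trajectories are bounded
and exist for all time.

For $U=0$ one often keeps only positive frequencies with respect to the scalar
field \cite{craig,falciano}. Then $\psi=f_0(u)+g_0(v)$, and each of $\hat f_0$
and $\hat g_0$ is supported on a prescribed half-line. Let ${\cal P}$ be the
Fr\'echet space of such pairs in $C^\infty\cap H^{1/2}$. It is dense in the
physical Hilbert space, whose squared norm is
$\int|\xi|(|\hat f_0|^2+|\hat g_0|^2)\,d\xi$.

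\begin{proposition}\label{pos}
For generic $\psi\in{\cal P}$, every trajectory stays in a compact set, and
almost every one is periodic or static.
\end{proposition}

\begin{proof}
We repeat the argument without the cutoff $\beta$. Take $\Lambda\ge m^2$,
$z=im\sum_\pm\zeta(y\mp\rho)$ and $f=e^z-1$. This $f$ is bounded and holomorphic
in the upper half-plane and is $O(1/|y|)$, so its spectrum is positive. We have
$\re z=O(m/\Lambda)$ and $\im z=mh$, where now $h=\sum_\pm\re\zeta(y\mp\rho)$.
This $h$ is nonnegative, has total variation at most $4$, and satisfies
$h(\pm\rho)\ge1$ and $h=O(1/\Lambda)$ on $[-R,R]$. From
\[
\im(\bar ff')=e^{2\re z}\,mh'-(\im e^z)'
\]
we get $\int_0^y\im(\bar ff')=mh(y)+O(1)$. Replacing $\zeta$ by $\bar\zeta$
reverses the spectrum and preserves this estimate. Replacing $m$ by $-m$
preserves the spectrum and reverses the sign of the estimate.

We can therefore add to $f_0$ and $g_0$ functions with the required spectra for
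which Eq.~(\ref{height}) holds, now with $r=0$. Then $H=O(1)$ on $D_R$ and
$H\ge m-O(1)$ on $\partial D_\rho$. For fixed $m$ the added functions tend to
zero in $H^{1/2}$ and in $C^\infty[-R,R]$ as $\delta\to0$. Hence each
${\cal O}_n$ is again open and dense.
\end{proof}

\subsection{$d\ge2$}

There is now no stream function, and we use surfaces of small flux in place of
ridges. For a smooth vector field $X$ we write $X\chi=X^A\partial_A\chi$ and
\begin{equation}
{\cal C}_R(X)=\inf\Bigl\{\int|X\chi|\,dq:\
\chi\in C_c^\infty,\ \chi=1\text{ near }D_R\Bigr\}.
\end{equation}
This is also the infimum of $\int_\Sigma|X\cdot n|$ over the smooth boundaries
$\Sigma$ of bounded open sets $G\supset D_R$, where normals and areas are
Euclidean. Indeed, by the coarea formula and Sard's theorem, some regular level
of $\chi$ between $0$ and $1$ has flux at most $\int|X\chi|$. Conversely,
mollifying $1_G$ at scale $\delta$ gives a $\chi$ with $\nabla\chi$ supported
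within $\delta$ of $\Sigma$ and
$\int|X\chi|\le\int_\Sigma|X\cdot n|+O(\delta)$.

\begin{lemma}\label{rec}
If ${\cal C}_R(j[\psi])=0$ for all $R$, then almost every trajectory is
recurrent.
\end{lemma}

\begin{proof}
Choose a smooth $\Gamma>0$ with $\Gamma|j|\le1$. The flow $\Phi_\tau$ of
$Y=\Gamma j$ is complete and preserves the locally finite measure
$d\mathfrak m=dq/\Gamma$. Let $T=\Phi_1$, let $B\subset D_R$ be a ball, and let
$A$ be the set of points of $B$ that never return to $B$ under $T$. The sets
$T^nA$, $n\ge0$, are disjoint.

Let $\chi$ be admissible for ${\cal C}_R$. Since
$\sum_n\mathfrak m(T^nA\cap\supp\chi)<\infty$, almost every $q\in A$ has an
iterate outside $\supp\chi$. For these points
$\int_0^\infty|Y\chi|(\Phi_\tau q)\,d\tau\ge1$. Therefore
\[
\mathfrak m(A)\le\int_0^1\!d\tau\sum_{n\ge0}\int_{T^nA}
|Y\chi|\circ\Phi_\tau\,d\mathfrak m\le\int|j\chi|\,dq ,
\]
and so $\mathfrak m(A)=0$. The points of $B$ that return only finitely often lie
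in $\bigcup_nT^{-n}A$, which is null. Applying this to a countable base of balls,
and to $T^{-1}$, shows that almost every point is recurrent for $\Phi$.

An orbit with $j\ne0$ meets no node. Along it
$dt=\Gamma e^{3\alpha}|\psi|^2d\tau$, and each return adds a fixed amount to
$t$. It is thus a recurrent trajectory. The remaining trajectories are static.
\end{proof}

We next construct the corrections. Fix $R$. A \emph{beam} is specified by a unit
vector $\omega\in\R^d$, a sign $\sigma$ and a real function
$b_*\in C_c^\infty(\{|y|>R\})$. Put
\[
\pi(q)=x-\alpha\omega,\quad b=b_*\circ\pi,\quad
\theta=\sigma(\alpha-\omega\cdot x),\quad L=(1,\omega),\quad \ell=-\sigma L .
\]
Then $\ell^A=\eta^{AB}\partial_B\theta$, and $\ell\theta=\ell b=\Box\theta=0$.
Following Lax \cite{lax}, we define $b_0=b$ and
\[
2i\,\ell b_{n+1}=-(\Box-U)b_n,\qquad b_{n+1}|_{\alpha=0}=0 .
\]
All $b_n$ are supported in $\supp b$. The function
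$\lambda^{-1/2}e^{i\lambda\theta}\sum_{n\le N}\lambda^{-n}b_n$ solves
Eq.~(\ref{wdw}) up to the error
$\lambda^{-N-1/2}e^{i\lambda\theta}(\Box-U)b_N$. Let $w_\lambda$ be the exact
solution with the same Cauchy data. It vanishes on $D_R$, and
\begin{equation}
\|w_\lambda\|_s=O(\lambda^{s-1/2}).
\label{beamnorm}
\end{equation}
We fix $N$ so large that, by the energy estimates and Sobolev embedding on
diamonds, the two functions differ by $O(\lambda^{-3/2})$ in $C^1_{\rm loc}$.

Let $\tau=\lambda\theta$ and $I(q,\tau)=\im(\bar\psi\,b\,e^{i\tau})$. Uniformly
on compact sets,
\begin{equation}
j[\psi+w_\lambda]=j[\psi]+b^2\ell+\lambda^{1/2}I_\tau\,\ell
+\lambda^{-1/2}Z+O(\lambda^{-1}),
\label{expand}
\end{equation}
where
\[
Z^A=\im\bigl[\bigl(\eta^{AB}(\bar\psi\,\partial_Bb-b\,\partial_B\bar\psi)
+i\bar\psi\,b_1\ell^A\bigr)e^{i\tau}\bigr].
\]
Since $\ell b=\ell\theta=0$, we have
\begin{equation}
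Z\theta=-\ell I ,
\label{ztheta}
\end{equation}
with $\ell$ acting on $q$ at fixed $\tau$.

A beam thus adds the mean current $b^2\ell$ together with a large oscillating
one. We first show that the mean currents can cancel the flux, and then that the
oscillating currents do no harm.

\begin{lemma}\label{cancel}
For every solution $\psi$ and $\epsilon>0$ there are finitely many beams, with
amplitudes $b^{(i)}$ and directions $\ell^{(i)}$, such that
${\cal C}_R\bigl(j[\psi]+\sum_i(b^{(i)})^2\ell^{(i)}\bigr)<\epsilon$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a Euclidean sphere about the origin, of radius greater than $R$.
Every real $F\in C_c^\infty(\{|y|>R\})$ is a difference of two squares in the
same class. Hence the sums of mean currents form the real linear span of the
fields $(F\circ\pi)L$. We claim that their normal components are dense among the
functions in $L^1(\Sigma)$ with zero mean. This proves the lemma, since
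$j\cdot n$ has zero mean.

By the Hahn-Banach theorem, it suffices to show that $g\in L^\infty(\Sigma)$ is
constant if $\int_\Sigma g\,(F\circ\pi)\,L\cdot n=0$ for all $F$ and $\omega$.
The reflection $P_\omega=1-LL^T$ preserves $\Sigma$ and $\pi$ and reverses
$L\cdot n$. Also $\pi$ is a diffeomorphism from the hemisphere $L\cdot n>0$ onto
its image. Therefore $g\circ P_\omega=g$ almost everywhere on the open
$P_\omega$-invariant set $E_\omega=\{q\in\Sigma:|x-\alpha\omega|>R\}$.

Each $q_0\in\Sigma$ has $\max_\omega|x-\alpha\omega|=|x|+|\alpha|>R$. So a
neighbourhood of $q_0$ lies in $E_\omega$ for all $\omega$ in some nonempty open
set $O\subset S^{d-1}$. For a test function $h$ supported in this neighbourhood,
$\omega\in O$, and $\omega'$ near $\omega$, we obtain
\[
\int_\Sigma gh=\int_\Sigma g\,(h\circ P_{\omega'}\circ P_\omega).
\]
Differentiate at $\omega'=\omega$ in a direction $e\perp\omega$, regarded as the
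vector $(0,e)$. It follows that the infinitesimal rotation $eL^T-Le^T$
annihilates $g$ near $q_0$, as a distribution.

These matrices span $\mathfrak{so}(d+1)$. To see this, let an antisymmetric
matrix with first row $(0,c)$ and spatial block $C$ be orthogonal to all of
them. Then $c-C\omega=(c\cdot\omega)\omega$ on $O$. By analyticity this holds on
the whole sphere $S^{d-1}$, which is connected because $d\ge2$. The part odd in
$\omega$ gives $C=0$, and the even part gives $c=0$. Thus $g$ is locally
constant, and hence constant.
\end{proof}

\begin{lemma}\label{absorb}
Let $s<1/2$, let $\psi$ be a solution, and let $X$ be a smooth vector field. If
a beam satisfies ${\cal C}_R(j[\psi]+X+b^2\ell)<c$, then for every $\epsilon>0$
there is a solution $w$ with $w|_{D_R}=0$, $\|w\|_s<\epsilon$ and
${\cal C}_R(j[\psi+w]+X)<c$.
\end{lemma}

\begin{proof}
Put $Y=j[\psi]+X+b^2\ell$, and choose a surface $\Sigma$ around $D_R$ with
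$\int_\Sigma|Y\cdot n|<c$. The function $\Omega=Y\theta$ does not depend on $b$.
We make two small changes, both preserving the strict inequality, so that
$\Omega\ne0$ on $\Sigma\cap\supp b$.

First, every $q\in\Sigma$ lies outside $D_R$, so some beam with direction
$\omega'\ne\omega$ has amplitude $b'(q)\ne0$. For it,
$\ell'\theta=\pm(1-\omega\cdot\omega')\ne0$. Eq.~(\ref{expand}) with $\psi=0$
and a fixed large $\lambda$ gives a solution $\varphi$, with compactly supported
data and vanishing on $D_R$, such that $j[\varphi]\theta\ne0$ at $q$. By
compactness, finitely many such $\varphi_i$ serve for all of $\Sigma$. Replace
$\psi$ by $\psi+\sum z_i\varphi_i$ with real $z_i$. At each point of $\Sigma$,
$\Omega$ is then a nonzero polynomial in $z$. By Fubini's theorem there are
arbitrarily small $z$ for which ${\cal N}=\Sigma\cap\{\Omega=0\}$ has zero area.
We fix one, and include $\sum z_i\varphi_i$ in the correction $w$.

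Second, $\pi({\cal N})$ is a compact null set in $\R^d$. Multiply $b_*$ by a
smooth cutoff with values in $[0,1]$ that vanishes near $\pi({\cal N})$. As the
cutoff tends to $1$ off $\pi({\cal N})$, the change in the flux is
asymptotically at most
\[
\int_{\Sigma\cap\pi^{-1}\pi({\cal N})}b^2|L\cdot n| .
\]
This vanishes by the area formula, since $|L\cdot n|$ is the Jacobian of
$\pi|_\Sigma$.

Mollifying the indicator of the region inside $\Sigma$, we now obtain an
admissible $\chi$ with $\int|Y\chi|<c$ and $\Omega\ne0$ on
$\supp\nabla\chi\cap\supp b$. Set $\gamma=\ell\chi/\Omega$ and
\begin{equation}
\chi_\lambda=\chi-\lambda^{-1/2}\gamma I
+\lambda^{-1}\frac{\ell\gamma}{2\Omega}\,I^2,\qquad \tau=\lambda\theta .
\end{equation}
The added terms are supported in $\supp\nabla\chi\cap\supp b$ and extend smoothly
by zero. So $\chi_\lambda$ is admissible, and
$\nabla\chi_\lambda=O(\lambda^{1/2})$. We apply $j[\psi+w_\lambda]+X$ to
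$\chi_\lambda$, using Eqs.~(\ref{expand}) and (\ref{ztheta}) and $\ell\theta=0$.
The coefficient of $\lambda^{1/2}$ is
\[
I_\tau\,\ell\chi-\gamma\,\Omega I_\tau=0 .
\]
The coefficient of $\lambda^0$ is
\[
Y\chi-I_\tau\,\ell(\gamma I)+\gamma I_\tau\,\ell I+(\ell\gamma)II_\tau=Y\chi .
\]
The remainder is $O(\lambda^{-1/2})$ and is supported in $\supp\nabla\chi$.
Hence $\int|(j[\psi+w_\lambda]+X)\chi_\lambda|<c$ for large $\lambda$, while
$\|w_\lambda\|_s\to0$ by Eq.~(\ref{beamnorm}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let ${\cal O}_n=\{w:{\cal C}_n(j[\psi_0+w])<1/n\}$. It is open, since
$\int|j\chi|$ is continuous in $w$ for each $\chi$. To show that it is dense,
take any $w$ and a neighbourhood (\ref{nbhd}) with $R\ge n$.
Lemma~\ref{cancel} gives finitely many mean currents that bring ${\cal C}_R$
below $1/n$. Lemma~\ref{absorb} replaces them one at a time by exact solutions,
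with $X$ the sum of those not yet replaced. The total correction vanishes on
$D_R$ and has arbitrarily small norm. Since ${\cal C}_n\le{\cal C}_R$, the
corrected $w$ lies in ${\cal O}_n$.

On $\bigcap_n{\cal O}_n$ the same monotonicity gives ${\cal C}_R=0$ for all $R$,
and Lemma~\ref{rec} applies.
\end{proof}

\subsection{$s>1/2$}

We return to $d=1$ and show that the exponent in Theorem~\ref{t1} cannot be
raised. The Klein-Gordon charge
\[
Q=-\im\langle\psi(0,\cdot),\partial_\alpha\psi(0,\cdot)\rangle
\]
is a nonzero continuous quadratic form on ${\cal S}^s(\emptyset)$. Hence
$\{Q\ne0\}$ is open and dense.

\begin{proof}[Proof of Theorem~\ref{t3}]
Let $Q\ne0$. By inclusion we may assume $1/2<s<1$. Since $U$ is bounded on every
slab $|\alpha|\le T$, Duhamel's formula gives $\psi\in C(\R;H^s)$ and
$\psi_\alpha,\psi_x\in C(\R;H^{s-1})$.

Multiplication by the indicator $1_J$ of an interval is bounded on $H^r(\R)$ for
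$0\le r<1/2$, uniformly in $J$ \cite{strichartz}. We take $r=1-s$. By the
density of $C_c^\infty$, $1_J\psi\to0$ in $H^{1-s}$ as $J$ recedes to infinity,
locally uniformly in $\alpha$. Now
\[
\int_JH_x\,dx=-\im\langle1_J\psi,\psi_\alpha\rangle,\qquad
\int_JH_\alpha\,dx=-\im\langle1_J\psi,\psi_x\rangle .
\]
The first identity shows that $H$ has limits $H_\pm$ as $x\to\pm\infty$, locally
uniformly in $\alpha$, with $H_+-H_-=Q$ at $\alpha=0$. The second, for intervals
of unit length, shows that $H_\pm$ do not depend on $\alpha$.

Let $c$ be a regular value of $H$ strictly between $H_-$ and $H_+$. The level
$H=c$ meets every slab in a compact set. Its components are therefore circles,
or lines whose ends tend to $\alpha=\pm\infty$. A slice $\alpha={\rm const}$
transverse to the level meets it in an odd number of points, because $H-c$ has
opposite signs at $x=\pm\infty$. So some component joins $\alpha=-\infty$ to
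$\alpha=+\infty$. It contains no node, and it is a trajectory with $a\to0$. Such
a trajectory exists for almost every $c$ in an interval of length $|Q|$. By the
coarea formula these trajectories fill a set of positive measure.

Finally, let $|\mu|<\kappa<3/2$. For $U=-\mu^2$ the Fourier modes obey
$\hat\psi''=-(\xi^2-\mu^2)\hat\psi$, so the propagator on $H^s\times H^{s-1}$ has
norm at most $Ce^{\kappa|\alpha|}$. The rest of $U$ is $O(e^{4\alpha})$ for
$\alpha<0$, and Gronwall's inequality gives
$\|\psi(\alpha,\cdot)\|_{L^2}\le C'e^{\kappa|\alpha|}$ there. Let $t(c)$ be the
total cosmic time spent in $\alpha<0$ by the trajectories of the level $H=c$.
By Eq.~(\ref{guide}), $|j|=|\nabla H|$ and the coarea formula,
\[
\int t(c)\,dc\le\int_{\alpha<0}e^{3\alpha}|\psi|^2\,dq<\infty .
\]
Hence $t(c)$ is finite for almost every $c$.
\end{proof}

At $s=1/2$ a generic state still has $Q\ne0$. This does not conflict with
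Theorem~\ref{t1}, because the ridges prevent $H$ from having limits at infinity.

\section{Conclusion}

Singularity avoidance in the de Broglie-Bohm interpretation needs no special
potential, curvature or ordering, and no bound on the momentum of the field. For
the FRW model with one scalar field, any wavefunction can be kept on any compact
region and corrected elsewhere, by an arbitrarily small amount in the norm
$\|\cdot\|_{1/2}$, so that no trajectory approaches $a=0$. In the flat massless
model such states are dense in the positive-frequency Hilbert space. With more
degrees of freedom, including the Mixmaster model, corrections small in
$\|\cdot\|_s$, $s<1/2$, make almost every universe geodesically complete. In
particular, the values of a wavefunction on a bounded part of minisuperspace can
never establish that its trajectories are singular.

For one field with a bounded potential, which includes the model of
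Ref.~\cite{kim}, the outcome is decided by regularity. Generic states of class
$H^s$ have no trajectory approaching $a=0$ when $s\le1/2$, and they have a set
of positive measure of such trajectories when $s>1/2$.

Genericity here is topological and assigns no probability to wavefunctions. The
barriers consist of very short waves in minisuperspace, and we do not claim that
any particular boundary condition selects them. For $d\ge2$ we have proved
recurrence but not boundedness of the trajectories or of the curvature, and the
range $s\ge1/2$ is not settled here.

\end{document}
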